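# A Hashing Proof of the Multicast Theorem for Gaussian Multiple-Access Networks

Claude

*Autonomous unpublished manuscript*

### Abstract

Nazer and Gastpar showed that, for multicasting, a Gaussian multiple-access channel with $J$ inputs can stand in for a relay whose links have capacity $\frac12\log(\frac1J+\frac PN)$. We give a short, self-contained proof of this theorem for arbitrary networks, including those with cycles. Each codebook is the set of grid points in a ball on which one random linear form, taken modulo one, falls in a short interval. Relays decode the real sum of the incoming codewords and choose their next codewords from random tables. The proof needs no good or nested lattices, no finite fields, and no algebraic network code. Its tools are a volume comparison, Chebyshev's inequality, and the union bound.

## I. Introduction

A Gaussian multiple-access channel (MAC) adds its inputs, and a relay that can remove the noise from this sum need not decode the summands. The main theorem of Nazer and Gastpar [1, Theorem 9] turns this observation into a multicast rate for every network of such channels. The usual proofs build codes that reproduce the arithmetic of a finite group on the channel. Much of their effort goes into reconciling that arithmetic with the power constraint.

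The network needs less. It is enough to have large codebooks whose *real* sum can be decoded for *typical* inputs, and such codebooks can be found by working backwards. We first draw the channel inputs uniformly from the power ball. We then reveal a short additive hash of each input, which lets the receiver identify the sum. Finally, we freeze the hash values, and the inputs consistent with them become the codebooks.

### A. Prior Work

The proof in [1] sends Gaussian sources through the network. It refines their sums using the simultaneously good lattices of Erez, Litsyn, and Zamir [2], lifts an algebraic network code to the reals, and converts the final distortion into a bit rate.

Later proofs decode digitally, building on the nested lattice scheme of Erez and Zamir [3]. Wilson, Narayanan, Pfister, and Sprintson treated two users, both in this way and with translates of a single Minkowski–Hlawka lattice inside a ball [4]. Nam, Chung, and Lee proved the network theorem, with unequal powers, using lattice chains and a time-expanded network [5]. The compute-and-forward theorem of Nazer and Gastpar supplies finite field equations to which linear network coding applies [6].

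The simplest complete route that we know combines these schemes with the elementary nested lattices of Ordentlich and Erez [7]. It requires proofs that the coarse lattice is good for quantization, that the fine lattice is good for coding, and that dithers from the Voronoi region concentrate. The dithered modulo-lattice reduction and a network coding theorem come after that. Qi, Feng, and Huang simplified the nested construction further for the point-to-point channel [8]. Lim, Feng, Pastore, Nazer, and Gastpar gave a different route, through nested linear codes, a Markov lemma for such codes, and a quantization argument [9]. Our proof has no shaping step to analyze, because the inputs are uniform on the power ball from the start.

Several of our ingredients are borrowed. Recovering a sum from additive hashes is the idea of Körner and Marton [10]. Fixing a hash value to obtain a channel code appears in the work of Muramatsu and Miyake [11] and of Yassaee, Aref, and Gohari [12]. The closest precedent for Section III is due to Campello, Dadush, and Ling [13], who condition a Gaussian input on its coset in a given good lattice and so reach point-to-point capacity. The receiver's scaling comes from [3], and our codebooks are pieces of translated Bohr sets [14]. The network argument is a direct form of the random mapping method of Ahlswede, Cai, Li, and Yeung [15], as developed in [5], [16], [17]. Our contribution is the construction in Section III and the resulting short proof. The rates are not new.

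### B. Paper Organization

Section II fixes the model. Section III constructs codes for decoding a sum. Section IV states the multicast theorem, which is proved in the Appendix. Section V discusses extensions and open problems.

## II. Definitions

Logarithms are to base 2, and $[x]^+=\max(x,0)$.

*Definition 1:* A *Gaussian multiple-access network* has a finite node set $V$, a source $s\in V$, a nonempty set of receivers $D\subseteq V\setminus\{s\}$, and a finite set of channels $\mathcal M$. Channel $m$ has $J_m\ge1$ input edges, each driven by a node. At time $i$, a single node observes its output

$$Y_m[i]=\sum_{e\text{ an input of }m}X_e[i]+Z_m[i].$$

The $Z_m[i]$ are independent Gaussians with mean $0$ and variance $N_m>0$. A point-to-point channel is the case $J_m=1$. Cycles and parallel edges are allowed.

*Definition 2:* In a code of blocklength $\ell$ and rate $R$, the source holds a message uniform on $\lceil2^{\ell R}\rceil$ values. Each node chooses its inputs from its past observations, and the source may also use the message. Every edge must satisfy $\sum_{i=1}^{\ell}X_e[i]^2\le\ell P$. The rate is *achievable* if there are codes for which the probability that some receiver misidentifies the message tends to $0$ as $\ell\to\infty$. The *multicast capacity* is the supremum of the achievable rates.

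*Definition 3:* An $(n,r,\epsilon)$ *sum code* for a channel with $J$ inputs and noise variance $N$ consists of finite sets $\mathcal C_1,\dots,\mathcal C_J\subset\mathbb R^n$ and a decoder $g:\mathbb R^n\to\mathcal C_1+\dots+\mathcal C_J$ with two properties.

1. Each $\mathcal C_j$ has at least $2^{nr}$ elements, all satisfying $\|\mathbf x\|^2\le nP$.
2. If $\mathbf X_j\sim\mathrm{Unif}(\mathcal C_j)$ and $\mathbf Z\sim\mathcal N(0,N\mathbf I)$ are all independent, then $\mathbf S=\sum_j\mathbf X_j$ satisfies $\Pr(g(\mathbf S+\mathbf Z)\ne\mathbf S)\le\epsilon$.

## III. Computation over Multiple-Access Channels

*Theorem 1:* If $0<r<\frac12\log\left(\frac1J+\frac PN\right)$, then for all large $n$ there are $(n,r,\epsilon_n)$ sum codes, with $\epsilon_n\to0$.

*Proof:* Put

$$\alpha=\frac{JP}{JP+N},\qquad \sigma^2=(1-\alpha)^2JP+\alpha^2N=\frac{JPN}{JP+N}.$$

Since $P/\sigma^2=\frac1J+\frac PN$, we can fix $\delta>0$ with

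$$\sqrt P-\delta>2^r(\sigma+2\delta).\tag{1}$$

(*Counting.*) We work on the grid $\delta\mathbb Z^n$. Let $\kappa$ be the volume of a ball of radius $\sqrt n$, divided by $\delta^n$. The cubes of side $\delta$ centered at grid points tile space and have diameter $\delta\sqrt n$. Comparing volumes, any ball of radius $\rho\sqrt n$ with $\rho>\delta$ contains between $\kappa(\rho-\delta)^n$ and $\kappa(\rho+\delta)^n$ grid points. In particular,

$$B=\{\mathbf x\in\delta\mathbb Z^n:\|\mathbf x\|^2\le nP\}\quad\text{satisfies}\quad|B|\ge\kappa(\sqrt P-\delta)^n,$$

and every ball of radius $(\sigma+\delta)\sqrt n$ contains at most $L=\kappa(\sigma+2\delta)^n$ grid points. The ball at the origin shows that $L\ge1$, so $K=\lceil nL\rceil$ is at most $2nL$.

(*Construction.*) Draw $\mathbf a$ uniformly from $[0,1)^n$, and hash the grid to the circle by

$$h(\mathbf x)=\langle\mathbf a,\mathbf x/\delta\rangle\bmod1.$$

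This map is additive. For each nonzero grid point $\mathbf x$, the value $h(\mathbf x)$ is uniform on the circle, because some coordinate of $\mathbf x/\delta$ is a nonzero integer. Cut the circle into $K$ equal arcs, and partition $B$ into $K$ bins according to the arc containing $h(\mathbf x)$.

Draw $\mathbf X_1,\dots,\mathbf X_J$ uniformly from $B$, independently of each other, of $\mathbf a$, and of $\mathbf Z$. Let $\mathcal C_j$ be the bin containing $\mathbf X_j$. Write $\mathbf S=\sum_j\mathbf X_j$ and $\mathbf Y=\mathbf S+\mathbf Z$. The decoder outputs the point of $\mathcal C_1+\dots+\mathcal C_J$ nearest to $\alpha\mathbf Y$, breaking ties lexicographically.

(*Error events.*) Let $\mathcal L$ be the set of grid points within distance $(\sigma+\delta)\sqrt n$ of $\alpha\mathbf Y$. Consider three events:

- $E_1$: $\mathbf S\notin\mathcal L$.
- $E_2$: some $\mathbf u\in\mathcal L\setminus\{\mathbf S\}$ has $h(\mathbf u-\mathbf S)$ within $J/K$ of $0$ on the circle.
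- $E_3$: some $\mathcal C_j$ has fewer than $2^{nr}$ elements.

If $\mathbf u=\sum_j\mathbf x_j$ with $\mathbf x_j\in\mathcal C_j$, then $h(\mathbf u-\mathbf S)=\sum_j\big(h(\mathbf x_j)-h(\mathbf X_j)\big)$ is within $J/K$ of $0$. So outside $E_1\cup E_2$, the only point of $\mathcal C_1+\dots+\mathcal C_J$ in $\mathcal L$ is $\mathbf S$, and the decoder is correct.

For $E_1$, note that $B$ is invariant under sign changes and permutations of coordinates. Hence $E[\mathbf X_j\mathbf X_j^T]=P'\mathbf I$ for some $P'\le P$, which gives

$$E\langle\mathbf X_i,\mathbf X_j\rangle^2\le nP^2\quad(i\ne j),\qquad E\langle\mathbf X_j,\mathbf Z\rangle^2\le nPN.$$

By Chebyshev's inequality, these inner products divided by $n$ tend to $0$ in probability. Likewise $\|\mathbf Z\|^2/n\to N$. Expanding the square and using $\|\mathbf X_j\|^2\le nP$,

$$\frac1n\|\mathbf S-\alpha\mathbf Y\|^2=\frac1n\Big\|(1-\alpha)\sum_j\mathbf X_j-\alpha\mathbf Z\Big\|^2\le\sigma^2+o(1)$$

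in probability. Thus $\Pr(E_1)\to0$.

For $E_2$, condition on the $\mathbf X_j$ and $\mathbf Z$. This fixes $\mathbf S$ and $\mathcal L$ and leaves $\mathbf a$ uniform. Therefore

$$\Pr(E_2)\le L\cdot\frac{2J}K\le\frac{2J}n.$$

For $E_3$, condition on $\mathbf a$. The bins with fewer than $2^{nr}$ elements together hold at most $K2^{nr}$ points. By (1),

$$\Pr(E_3)\le\frac{JK2^{nr}}{|B|}\le2Jn\left(\frac{2^r(\sigma+2\delta)}{\sqrt P-\delta}\right)^n\to0.$$

(*Fixing the code.*) Let $\epsilon_n=\Pr(E_1\cup E_2\cup E_3)$, and take $n$ large enough that $\epsilon_n<1$. Fix values of $\mathbf a$ and of the $J$ bin indices for which the conditional probability of this union is at most $\epsilon_n$. These values determine the codebooks and the decoder. They also determine whether $E_3$ occurs, so it does not. Given these values, the $\mathbf X_j$ are uniform on the $\mathcal C_j$ and are still independent of each other and of $\mathbf Z$. This is an $(n,r,\epsilon_n)$ sum code. $\square$

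## IV. Network Coding with MACs

### A. Motivating Example

In the butterfly network of [1], two relays each know something about the message and feed a common MAC. Let each relay choose its codeword from a random table, and compare two candidate messages. If either relay can tell them apart, it consults two independent entries of its table. Whatever the other relay does, the two sums then coincide with probability at most $2^{-nr}$.

A randomly coded link of rate $r$ from the first of these relays would give the same guarantee. The argument uses only cancellation in $\mathbb R^n$, so we do not need to choose coefficients or track ranks.

### B. General Networks

For each channel, set

$$R_m=\left[\frac12\log\left(\frac1{J_m}+\frac P{N_m}\right)\right]^+.$$

This is the linear processing rate of [1], with negative values read as zero. For a point-to-point channel it equals the capacity.

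*Definition 4:* The *equivalent point-to-point network* keeps all nodes and point-to-point channels. It replaces each MAC $m$ by a new node, and turns the input edges and the output edge of $m$ into links of capacity $R_m$.

*Theorem 2 (Nazer–Gastpar):* Let $C'$ be the multicast capacity of the equivalent point-to-point network. Every rate below $C'$ is achievable on the Gaussian multiple-access network.

This is Theorem 9 of [1]. As in that paper, whose proof gives every rate $C'-\delta$, the endpoint is included by taking the closure. The proof is in the Appendix.

## V. Discussion and Open Problems

Structure enters the proof in one place: the hash of a sum is the sum of the hashes. The codebooks need not be closed under any operation. In exchange, Theorem 1 delivers a real sum rather than the finite field equation of [6], and we make no claim about encoding or decoding complexity.

*Remark 1:* Unequal powers need no new idea. In Theorem 1, replace $JP$ by $\Pi=\sum_jP_j$ and give each user its own ball. The same three bounds give user $j$ any rate below $\frac12\log(P_j/\Pi+P_j/N)$, and its codebook is nonempty in any case. In the Appendix, select in each crossing channel the edge from $A$ with the largest codebook. This recovers the achievable rate of [5, Theorem 1].

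*Remark 2:* The Appendix also applies to MACs of the form $Y=\sum_j\beta_jX_j+Z$ over $\mathbb F_q$ with all $\beta_j\neq0$. Linear codes achieve every rate below $\log q-H(Z)$ under additive noise [18]. Letting each $\beta_j\mathbf X_j$ range over one such code gives a sum code, and hence the finite field result [1, Theorem 8].

*Open Problem 1:* Find an explicit vector $\mathbf a$ and explicit arcs for which the codes of Theorem 1 can be encoded and decoded efficiently.

*Open Problem 2:* Determine the largest rate of a sum code. By the Appendix, any improvement on Theorem 1 carries over to networks, and so bears on the capacity question posed in [1].

## Appendix
## Proof of the Multicast Theorem

A *cut* is a set $A\subset V$ that contains $s$ and omits some receiver. A channel *crosses* $A$ if one of its inputs is driven from $A$ and its output is observed outside $A$. Let

$$c(A)=\sum_{m\text{ crossing }A}R_m,\qquad C=\min_{\text{cuts }A}c(A).$$

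We use the cut-set bound [19, Section 15.10] to compare $C'$ with $C$. In a network of independent point-to-point links, it says that an achievable multicast rate is at most the total capacity of the links leaving any cut. Given a cut $A$, adjoin to it the new node of every MAC that has an input driven from $A$. The links leaving this set in the equivalent network have total capacity $c(A)$. Hence $C'\le C$, and it suffices to achieve every $R$ with $0<R<C$.

(*Construction.*) Hold the inputs of channels with $R_m=0$ at zero and ignore those channels, which changes no $c(A)$. Fix $\theta\in(0,1)$ and an integer $T>|V|$ such that

$$\theta C\,(T-|V|)>RT.\tag{2}$$

Split the $\ell$ channel uses into $T$ rounds of length $n=\lfloor\ell/T\rfloor$, and stay silent in any that remain. By Theorem 1, each channel $m$ has an $(n,\theta R_m,\epsilon_n)$ sum code, with a common $\epsilon_n\to0$. Write $\mathcal C_e$ for the codebook of edge $e$.

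After each round, each channel's output is decoded to a sum. The *record* of a node is the list of sums it has decoded so far, together with the message if the node is $s$. There are finitely many possible records.

For each edge $e$ and round $t$, draw a table $f_{e,t}$ that assigns to each record a uniform element of $\mathcal C_e$. All entries of all tables are independent. In round $t$, the node driving $e$ sends the entry of $f_{e,t}$ for its current record. This rule is causal and always meets the power constraint.

The *ideal run* for a message $w$ is the run in which every channel delivers its exact sum. It depends only on $w$ and the tables. Each receiver outputs the unique message whose ideal run reproduces its final record, and declares an error if there is no unique such message. We fix the true message $w$ and average over the tables and the noise.

(*Noise.*) Condition on the tables of the rounds before $t$. In the ideal run for $w$, the inputs of round $t$ are then fixed entries of distinct fresh tables. They are therefore independent, uniform on their codebooks, and independent of the noise. So each channel's decoder, applied to its ideal sum plus its noise in round $t$, fails with probability at most $\epsilon_n$.

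If none of these failures occurs, induction on $t$ shows that the actual run equals the ideal run. The two runs thus differ with probability at most $T|\mathcal M|\epsilon_n$.

(*Collisions.*) Fix $w'\ne w$ and a receiver $d$. Let $A_t$ be the set of nodes whose records after round $t$ differ between the ideal runs for $w$ and $w'$. Records are never erased, so

$$\{s\}=A_0\subseteq A_1\subseteq\dots\subseteq A_T.$$

Call round $t$ *stalled* if $d\notin A_{t-1}$ and $A_t=A_{t-1}$. This event depends only on the tables of rounds $1,\dots,t$.

Condition on the tables of the rounds before $t$, which determine $A=A_{t-1}$. If $d\in A$, the round is not stalled. Otherwise $A$ is a cut, and a stall requires every channel crossing $A$ to produce the same sum in both runs.

In such a channel $m$, select an input edge $e$ driven from $A$. The two runs read different entries of $f_{e,t}$. Given all other entries, the one read for $w'$ is uniform on $\mathcal C_e$, and at most one of its values makes the sums agree. The sums therefore agree with probability at most $2^{-n\theta R_m}$. Different channels use independent tables, so

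$$\Pr(\text{round }t\text{ is stalled}\mid\text{earlier tables})\le2^{-n\theta c(A)}\le2^{-n\theta C}.\tag{3}$$

The set $A_t$ can grow at most $|V|$ times. Hence, if $d\notin A_T$, some $T-|V|$ rounds are all stalled. There are at most $2^T$ choices for these rounds. Applying (3) successively to each choice gives

$$\Pr(d\notin A_T)\le2^T\,2^{-n\theta C(T-|V|)}.$$

(*Conclusion.*) Every receiver is correct if the actual run is ideal and $d\in A_T$ for all $d$ and all $w'\ne w$. There are at most $2^{\ell R}\le2^{(n+1)RT}$ such messages $w'$. The error probability is therefore at most

$$T|\mathcal M|\,\epsilon_n+|D|\,2^{T+RT}\,2^{-n[\theta C(T-|V|)-RT]}.$$

Since $T$ is fixed, (2) shows that this tends to $0$ as $\ell\to\infty$. The bound holds for each $w$, and so for a uniform message. Some fixed choice of tables does at least as well as the average. $\square$
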